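\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage{hyperref}

\newlist{enumroman}{enumerate}{1}
\setlist[enumroman]{font=\normalfont,label=(\roman*),leftmargin=0.35in}

\newcommand{\kk}{\Bbbk}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\desusp}{\mathbf{s}^{-1}}
\newcommand{\eqKS}{\stackrel{\varkappa}{=}}
\newcommand{\ha}{h^{a}}
\newcommand{\hc}{h^{c}}
\DeclareMathOperator{\Hom}{Hom}
\let\epsilon\varepsilon
\let\phi\varphi

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
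\allowdisplaybreaks

\begin{document}

\title[Homotopy Gerstenhaber algebras and the shuffle map]{A short proof that homotopy Gerstenhaber algebras are strongly homotopy commutative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Franz's theorem that a homotopy Gerstenhaber algebra carries a natural homotopy associative shc structure, which is homotopy commutative in the extended case. The structure map and both homotopies come from a single induction that extends twisting cochains and their homotopies along the shuffle map. They agree with the maps that Franz defined by explicit formulas.
\end{abstract}

\maketitle

\section{Introduction}

Let \(A\) be an augmented dga over a commutative ring~\(\kk\), with product~\(\mu_A\), unit~\(\eta_A\) and bar construction~\(\BB A\). A \emph{strongly homotopy multiplicative (shm) map}, or \(A_\infty\)~map, \(A'\Rightarrow A\) is a twisting cochain \(\BB A'\to A\). Writing \(T\) for the transposition of two tensor factors, we consider four conditions on an shm map \(\Phi\colon A\otimes A\Rightarrow A\):
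\begin{enumerate}[label=(S\arabic*),leftmargin=0.5in]
\item\label{S1} \(\Phi_{(1)}=\mu_A\);
\item\label{S2} \(\Phi\circ(1_A\otimes\eta_A)=1_A=\Phi\circ(\eta_A\otimes 1_A)\);
\item\label{S3} there is a homotopy \(\ha\colon\Phi\circ(\Phi\otimes 1_A)\simeq\Phi\circ(1_A\otimes\Phi)\);
\item\label{S4} there is a homotopy \(\hc\colon\Phi\circ T\simeq\Phi\).
\end{enumerate}
A \emph{strongly homotopy commutative (shc)} structure in the sense of Stasheff--Halperin \cite[Def.~8]{SH} is a map~\(\Phi\) satisfying the first condition. Munkholm \cite[Def.~4.1]{Munkholm} asks for all four.

A homotopy Gerstenhaber algebra (hga) expresses commutativity up to homotopy in another way, through an associative product \(\mu\colon\BB A\otimes\BB A\to\BB A\) \cite{GV}. An extended hga also has operations, due to Kadeishvili~\cite{Kadeishvili:cup}, that make \(\mu\) homotopy commutative. Franz \cite[Thm.~1.1]{Franz:shc} linked the two notions as follows.

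\begin{theorem}[Franz]\label{thm:main}
  Let \(A\) be an hga.
  \begin{enumroman}
  \item There are a canonical shm map \(\Phi\colon A\otimes A\Rightarrow A\) and a canonical homotopy~\(\ha\) satisfying \ref{S1}, \ref{S2} and~\ref{S3}.
  \item If \(A\) is extended, there is also a canonical homotopy~\(\hc\) as in~\ref{S4}.
  \item The maps \(\Phi\) and~\(\ha\) are natural for morphisms of hgas, and \(\hc\) is natural for morphisms of extended hgas.
  \item The product on~\(\BB A\) is equal to \(\BB\Phi\,\nabla\), where \(\nabla\colon\BB A\otimes\BB A\to\BB(A\otimes A)\) is the shuffle map.
  \end{enumroman}
\end{theorem}

Franz writes down formulas for \(\Phi\), \(\ha\) and~\(\hc\) and verifies them in three appendices by matching terms and comparing signs. The one for~\(\ha\) alone runs through several hundred cases. He asks for a more conceptual argument, observing that the operad of hgas is not acyclic in the relevant degrees \cite[Sec.~8]{Franz:shc}. We are not aware of another complete proof.

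Our proof takes part~(iv) as the definition of~\(\Phi\). We show that twisting cochains, and homotopies between them, extend along the shuffle map, and that the extension is unique if it is required to vanish on a certain submodule (Proposition~\ref{prop:ext}). Then \(\Phi\) is the extension of the product on~\(\BB A\), the homotopy~\(\ha\) is the extension of the constant homotopy, and \(\hc\) comes from Kadeishvili's operations. Naturality follows from uniqueness. The extension result holds for an arbitrary target dga, so that the homology of the hga operad plays no role.

The idea of passing between the two structures through the shuffle map goes back to Kadeishvili \cite[Sec.~1.6]{Kadeishvili:measuring}. As recalled in \cite[Sec.~1]{Franz:shc}, he obtains \ref{S1} and a version of part~(iv) up to homotopy. Extension results like ours are also known in other settings. Gugenheim--Munkholm \cite[Thm.~4.1\(_*\)]{GM} extend twisting cochains along a contraction whose inclusion is a coalgebra map, Hess--Rognes \cite[App.~A]{HR} apply this to bar constructions, and Huebschmann \cite[Sec.~4]{Huebschmann} extends homotopies. Over a field, and without naturality, one can use the model structure of Lef\`evre-Hasegawa~\cite{LH}. The pairing of words in Lemma~\ref{lem:dec} is the one familiar from Poincar\'e--Birkhoff--Witt bases and algebraic Morse theory \cite{Priddy,Skoldberg}, and a variant of the Eilenberg--Zilber vector field of Romero--Sergeraert~\cite{RS}. Our induction is the usual obstruction argument for the Maurer--Cartan equation, as in~\cite{GoldmanMillson}. What we add is a combination of these ideas that gives all of Theorem~\ref{thm:main} at once and needs no contraction and no connectivity or flatness assumption. None of the results mentioned in this paragraph is used.

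Sections~\ref{sec:prelim} and~\ref{sec:hga} recall the definitions, and Appendix~\ref{sec:signs} matches the signs for extended hgas. The extension result is proved in Section~\ref{sec:ext}, and the theorem is deduced in Sections~\ref{sec:Phi}--\ref{sec:com}. In Section~\ref{sec:concl} we identify our three maps with those of Franz.

\section{Preliminaries}\label{sec:prelim}

Our conventions are those of \cite[Secs.~2--4]{Franz:homog}. Complexes are \(\mathbb Z\)-graded, with differentials of degree~\(+1\). All dgas and their morphisms are augmented, and all differential graded coalgebras (dgcs) and their morphisms are coaugmented. The symbol~\(\eqKS\) denotes an identity of multilinear maps in which the Koszul signs involving degrees of variables are omitted. A bullet, as in~\(a_\bullet\), stands for a run of consecutive variables.

For a dgc~\(C\) and a dga~\(R\), the complex \(\Hom(C,R)\) is a dga with differential \(d(f)=df-(-1)^{|f|}fd\), product \(f\cup g=\mu_R(f\otimes g)\Delta_C\) and unit~\(\eta_R\epsilon_C\). A \emph{twisting cochain} is an element~\(t\) of degree~\(1\) such that
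\begin{equation}
  d(t)=t\cup t,\qquad t(1)=0,\qquad \epsilon_R\,t=0.
\end{equation}
A \emph{homotopy} \(h\colon t\simeq t'\) of twisting cochains is an element of degree~\(0\) such that
\begin{equation}
  d(h)=t\cup h-h\cup t',\qquad h(1)=1,\qquad \epsilon_R\,h=\epsilon_C.
\end{equation}
The unit~\(\eta_R\epsilon_C\) is a homotopy from any twisting cochain to itself. Both notions are preserved by composition with dgc maps into~\(C\) and with dga maps out of~\(R\).

The bar construction of a dga~\(A\) with augmentation ideal~\(\bar A\) is the direct sum of the modules \(\BB_nA=(\desusp\bar A)^{\otimes n}\). Its diagonal cuts \([a_1|\dots|a_n]\) at a bar or at either end. Its differential is the internal differential plus a signed sum of terms, each of which deletes one bar and multiplies the two adjacent entries. Let \(t_A\colon\BB A\to A\) be the canonical twisting cochain. If \(C\) is a tensor product of bar constructions, then composition with~\(t_A\) is a bijection from dgc maps \(C\to\BB A\) to twisting cochains \(C\to A\) \cite[Prop.~1.9]{Munkholm}.

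For an shm map \(f\colon A\Rightarrow A'\) we write \(\BB f\colon\BB A\to\BB A'\) for the associated dgc map. Composition is given by \(g\circ f=g\,\BB f\), and \(t_A\) is the identity. The components \(f_{(n)}=f\,(\desusp)^{\otimes n}\) are extended from \(\bar A^{\otimes n}\) to~\(A^{\otimes n}\) by declaring that \(f_{(1)}(1)=1\) and that \(f_{(n)}\) vanishes for \(n\ge2\) if an argument equals~\(1\). One has
\begin{equation}\label{eq:f2}
  d(f_{(2)})=f_{(1)}\,\mu_A-\mu_{A'}(f_{(1)}\otimes f_{(1)}).
\end{equation}
For another dga~\(R\), the shm map \(f\otimes1\colon A\otimes R\Rightarrow A'\otimes R\) has the components
\begin{equation}\label{eq:tensor}
  (f\otimes1)_{(n)}(a_\bullet\otimes b_\bullet)\eqKS f_{(n)}(a_\bullet)\otimes b_1\cdots b_n,
\end{equation}
and \(1\otimes f\) is defined symmetrically.

The shuffle map \(\nabla\colon\BB A\otimes\BB R\to\BB(A\otimes R)\) sends \([a_1|\dots|a_k]\otimes[b_1|\dots|b_l]\) to the signed sum of all shuffles of the entries \(a_i\otimes1\) with the entries \(1\otimes b_j\). It is the dgc map with twisting cochain \(t_A\otimes\eta\epsilon+\eta\epsilon\otimes t_R\). It is natural and associative, and it satisfies \(\BB T\,\nabla=\nabla\,T\). We also need the following standard fact.

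\begin{lemma}\label{lem:shuffle}
  Any shm map~\(f\) satisfies
  \[
    \BB(f\otimes1)\,\nabla=\nabla\,(\BB f\otimes1)
    \qquad\text{and}\qquad
    \BB(1\otimes f)\,\nabla=\nabla\,(1\otimes\BB f).
  \]
\end{lemma}

\begin{proof}
  By symmetry it suffices to treat the first identity, and we compare twisting cochains. On the right we have \(f\otimes\eta\epsilon+\eta\epsilon\otimes t_R\). On the left, evaluate at \([a_1|\dots|a_k]\otimes[b_1|\dots|b_l]\). For \(l=0\) the result is \(f[a_1|\dots|a_k]\otimes1\). For \(l\ge1\) every shuffle contributes an argument~\(1\) to~\(f_{(k+l)}\) in~\eqref{eq:tensor}. The result is therefore zero unless \((k,l)=(0,1)\), in which case it is \(1\otimes b_1\).
\end{proof}

\section{Homotopy Gerstenhaber algebras}\label{sec:hga}

For a linear map \(f\colon\BB A\otimes\BB A\to A\) we write
\(f_{kl}=f\,(\desusp)^{\otimes(k+l)}\colon\bar A^{\otimes k}\otimes\bar A^{\otimes l}\to A\).

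\subsection{Definition of an hga}

An \emph{hga} is a dga~\(A\) with a twisting cochain \(\EE\colon\BB A\otimes\BB A\to A\) such that \(\EE_{kl}=0\) for \(k\ge2\) and such that the associated dgc map \(\mu\colon\BB A\otimes\BB A\to\BB A\) is associative with unit~\(1\). The last two requirements say that
\begin{gather}
  \label{eq:E-unit}
  \EE(x\otimes1)=t_A(x)=\EE(1\otimes x)\qquad\text{for \(x\in\BB A\),}\\
  \label{eq:E-ass}
  \EE\,(\mu\otimes1)=\EE\,(1\otimes\mu).
\end{gather}
A morphism of hgas is a dga map commuting with~\(\EE\). This is the usual bar form of the definition, see \cite[Sec.~3.2]{GV} and \cite[Sec.~2.4.1]{Franz:EM}. It is equivalent to the list of identities in \cite[Sec.~3.1]{Franz:shc} for the operations \(E_l=\EE_{1l}\). Here \(E_0\) is the identity, and for \(l\ge1\) one extends \(E_l\) to~\(A^{\otimes(1+l)}\) by letting it vanish if an argument is~\(1\).

\subsection{Extended hgas}

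An hga is \emph{extended} \cite[Sec.~3.2]{Franz:shc} if it is equipped with maps \(F_{kl}\colon\bar A^{\otimes k}\otimes\bar A^{\otimes l}\to\bar A\) of degree~\(-k-l\) for \(k,l\ge1\) whose differentials are given by~\eqref{eq:dF} below. Morphisms have to commute with these maps as well. Define \(\FF\colon\BB A\otimes\BB A\to A\) by
\begin{equation}
  \FF(1\otimes1)=1,\qquad \FF_{kl}=-F_{kl}\quad\text{for \(k,l\ge1\),}
\end{equation}
all other components being zero.

\begin{lemma}\label{lem:F}
  The map~\(\FF\) is a homotopy from \(\EE\,T\) to~\(\EE\).
\end{lemma}

This only restates the definition: the identities~\eqref{eq:dF} are the components of the equation for a homotopy. We write this out in Appendix~\ref{sec:signs}.

\section{Extension along the shuffle map}\label{sec:ext}

Fix dgas \(A_1,\dots,A_r\) and consider the iterated shuffle map
\begin{equation}
  \nabla\colon C=\BB A_1\otimes\dots\otimes\BB A_r\longrightarrow D=\BB(A_1\otimes\dots\otimes A_r).
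\end{equation}
We will need the cases \(r=2\) and \(r=3\).

For a non-empty set \(S\subset\{1,\dots,r\}\), let \(A_S\subset A_1\otimes\dots\otimes A_r\) be the subcomplex whose \(i\)-th factor is \(\bar A_i\) for \(i\in S\) and \(\kk\) otherwise. The augmentation ideal is the direct sum of the~\(A_S\). Hence \(D\) is the direct sum of the modules
\begin{equation}
  D_w=\desusp A_{S_1}\otimes\dots\otimes\desusp A_{S_n},\qquad w=[S_1|\dots|S_n],\quad n\ge0.
\end{equation}
We list each~\(S_m\) in increasing order and read \(w\) as a \emph{word} in the letters \(1,\dots,r\), with bars between some of them. An \emph{ascent} is a pair of consecutive letters of which the first is smaller than the second. It is \emph{barred} if a bar separates them. Consecutive letters without a bar between them always form an ascent. An \emph{inversion} is a pair of letters, not necessarily consecutive, of which the earlier is larger than the later. The \emph{size} of~\(w\) is its number of letters plus its number of inversions. For example, \([3|1|23|2]\) has size \(5+4\), and its first ascent \(1|2\) is barred. We set
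\begin{equation}
  U=\bigoplus D_w,\qquad\text{summed over all words whose first ascent is barred.}
\end{equation}
Words without ascents do not contribute to~\(U\).

Let \(D_{\le N}\) and~\(U_{\le N}\) be the parts of size at most~\(N\). To the summand \(\BB_{k_1}A_1\otimes\dots\otimes\BB_{k_r}A_r\) of~\(C\) we assign the size of the weakly decreasing word with \(k_i\) letters~\(i\) for each~\(i\). This defines \(C_{\le N}\).

\begin{lemma}\label{lem:dec}
  For every~\(N\), the assignment \((c,u,v)\mapsto\nabla c+u+dv\) is a bijection
  \[
    C_{\le N}\oplus U_{\le N}\oplus U_{\le N}\longrightarrow D_{\le N}.
  \]
\end{lemma}

\begin{proof}
  The internal differential preserves each~\(D_w\). Any other term of~\(d\) deletes a bar between two sets \(S\) and~\(S'\) and replaces them by \(S\cup S'\). If this bar is at an ascent, then the sequence of letters is unchanged, and the corresponding component of~\(d\) is an isomorphism because the multiplication \(A_S\otimes A_{S'}\to A_{S\cup S'}\) is one. Otherwise \(\max S\ge\min S'\), and the new word arises by sorting the segment~\(SS'\) and discarding repeated letters. This creates no inversion and removes at least one inversion or one letter, so the size drops.

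  The map~\(\nabla\) sends \(\BB_{k_1}A_1\otimes\dots\otimes\BB_{k_r}A_r\) to the fully barred words with \(k_i\) letters~\(i\), and each of its components is an isomorphism. Among these words, the weakly decreasing one has strictly the largest size.

  The map in the statement therefore takes values in~\(D_{\le N}\). By induction on~\(N\), it is enough to show that it is bijective modulo terms of smaller size. Write \(D_{\le N}/D_{\le N-1}=Z\oplus U'\oplus L\), where the three summands collect the words of size~\(N\) with no ascent, with a barred first ascent and with an unbarred first ascent. We have just seen that \(\nabla\) induces an isomorphism from \(C_{\le N}/C_{\le N-1}\) onto~\(Z\). Deleting the bar at the first ascent is a bijection from the words of~\(U'\) to those of~\(L\), and so gives an isomorphism \(U'\to L\). The other terms of~\(d\) that preserve the size leave that bar in place and map \(U'\) to itself. The induced map is thus triangular with isomorphisms on the diagonal.
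\end{proof}

We call a linear map defined on~\(D\) \emph{admissible} if it vanishes on~\(U\).

\begin{proposition}\label{prop:ext}
  Let \(R\) be a dga.
  \begin{enumroman}
  \item For any twisting cochain \(y\colon C\to R\) there is a unique admissible twisting cochain \(x\colon D\to R\) with \(x\nabla=y\).
  \item Let \(f,g\colon D\to R\) be twisting cochains, not necessarily admissible. For any homotopy \(y\colon f\nabla\simeq g\nabla\) there is a unique admissible homotopy \(x\colon f\simeq g\) with \(x\nabla=y\).
  \end{enumroman}
\end{proposition}

In both cases we call \(x\) the \emph{admissible extension} of~\(y\).

\begin{proof}
  Put \(q(x)=x\cup x\) in case~(i) and \(q(x)=f\cup x-x\cup g\) in case~(ii). We have to solve the equation \(d(x)=q(x)\). Any admissible solution extending~\(y\) satisfies
  \begin{equation}\label{eq:rec}
    x\nabla=y,\qquad x(v)=0,\qquad x(dv)=-(-1)^{|y|}\,q(x)(v)\qquad\text{for \(v\in U\),}
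  \end{equation}
  and in particular \(x(1)=y(1)\).

  Cutting a word at a bar produces two words of smaller size. Since \(x(1)=0\) in case~(i) and \(f(1)=g(1)=0\) in case~(ii), the values of~\(q(x)\) on~\(D_{\le N}\) only depend on the values of~\(x\) on~\(D_{\le N-1}\). By Lemma~\ref{lem:dec} and induction on~\(N\), there is exactly one linear map~\(x\) of degree~\(|y|\) satisfying~\eqref{eq:rec}. The same induction shows \(\epsilon_R\,q(x)=0\) and hence that \(\epsilon_R\,x\) is \(0\) in case~(i) and \(\epsilon_D\) in case~(ii).

  It remains to show that \(\kappa=d(x)-q(x)\) is zero. It vanishes on~\(U\) by~\eqref{eq:rec}, and on~\(\nabla C\) because \(\nabla\) is a dgc map and \(y\) solves the corresponding equation on~\(C\). Applying the Leibniz rule to \(d(\kappa)=-d(q(x))\) and substituting \(d(x)=\kappa+q(x)\) gives
  \begin{equation}
    d(\kappa)=x\cup\kappa-\kappa\cup x\quad\text{in case (i),}\qquad
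    d(\kappa)=f\cup\kappa+\kappa\cup g\quad\text{in case (ii).}
  \end{equation}
  Assume that \(\kappa\) vanishes on~\(D_{\le N-1}\). In each product above, the factor other than~\(\kappa\) annihilates~\(1\), so \(d(\kappa)\) vanishes on~\(D_{\le N}\). For \(v\in U_{\le N}\) we get
  \[
    (-1)^{|\kappa|}\,\kappa(dv)=d\bigl(\kappa(v)\bigr)-d(\kappa)(v)=0.
  \]
  Hence \(\kappa\) vanishes on~\(D_{\le N}\) by Lemma~\ref{lem:dec}, which completes the induction.
\end{proof}

\begin{corollary}\label{cor:nat}
  Forming admissible extensions commutes with composition with dga maps \(R\to R'\) and with the maps induced by dga maps \(\phi_i\colon A_i'\to A_i\).
\end{corollary}

\begin{proof}
  The map \(\BB(\phi_1\otimes\dots\otimes\phi_r)\) commutes with the shuffle maps and respects the decomposition by words. Both kinds of composition therefore take admissible extensions to admissible extensions, and these are unique.
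\end{proof}

\section{The shm map}\label{sec:Phi}

Let \(A\) be an hga. We define \(\Phi\colon\BB(A\otimes A)\to A\) to be the admissible extension of~\(\EE\).

\begin{proposition}\label{prop:Phi}
  The shm map~\(\Phi\) is natural in the hga~\(A\). It satisfies \(\BB\Phi\,\nabla=\mu\) as well as \ref{S1} and~\ref{S2}.
\end{proposition}

\begin{proof}
  Naturality holds by Corollary~\ref{cor:nat}. The dgc maps \(\BB\Phi\,\nabla\) and~\(\mu\) agree because both have the twisting cochain \(\Phi\nabla=\EE\).

  For \(x\in\BB A\) we have \(\BB(1_A\otimes\eta_A)(x)=\nabla(x\otimes1)\) and \(\BB(\eta_A\otimes1_A)(x)=\nabla(1\otimes x)\). So \ref{S2} is the identity~\eqref{eq:E-unit}. In particular, \(\Phi_{(1)}(a\otimes1)=a\) and \(\Phi_{(1)}(1\otimes b)=b\) for all \(a,b\in A\).

  Since \(D_{[1|2]}\subset U\), the map~\(\Phi_{(2)}\) vanishes on the subcomplex \((\bar A\otimes\kk)\otimes(\kk\otimes\bar A)\). Restricting \eqref{eq:f2} to it yields
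  \[
    \Phi_{(1)}(a\otimes b)=\Phi_{(1)}(a\otimes1)\,\Phi_{(1)}(1\otimes b)=ab
  \]
  for \(a,b\in\bar A\). This proves~\ref{S1}.
\end{proof}

\section{Homotopy associativity}\label{sec:ass}

Let \(\nabla^{[3]}=\nabla\,(\nabla\otimes1)=\nabla\,(1\otimes\nabla)\) be the shuffle map for three factors.

\begin{proposition}\label{prop:ass}
  There is a unique admissible homotopy \(\ha\colon\Phi\circ(\Phi\otimes1)\simeq\Phi\circ(1\otimes\Phi)\) with \(\ha\,\nabla^{[3]}=\eta\epsilon\). It is natural in the hga~\(A\).
\end{proposition}

\begin{proof}
  Lemma~\ref{lem:shuffle} and Proposition~\ref{prop:Phi} give
  \begin{align*}
    \Phi\,\BB(\Phi\otimes1)\,\nabla\,(\nabla\otimes1)&=\Phi\,\nabla\,(\BB\Phi\,\nabla\otimes1)=\EE\,(\mu\otimes1),\\
    \Phi\,\BB(1\otimes\Phi)\,\nabla\,(1\otimes\nabla)&=\Phi\,\nabla\,(1\otimes\BB\Phi\,\nabla)=\EE\,(1\otimes\mu).
  \end{align*}
  These twisting cochains are equal by~\eqref{eq:E-ass}, so \(\eta\epsilon\) is a homotopy between them. Now apply Proposition~\ref{prop:ext}\,(ii) with \(r=3\). Because \(\Phi\) is natural, so are the two shm maps, and Corollary~\ref{cor:nat} shows that \(\ha\) is natural.
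\end{proof}

\section{Homotopy commutativity}\label{sec:com}

\begin{proposition}\label{prop:com}
  If \(A\) is extended, there is a unique homotopy \(\hc\colon\Phi\circ T\simeq\Phi\) such that \(\hc\,\nabla=\FF\) and \(\hc\circ T\) is admissible. It is natural in the extended hga~\(A\).
\end{proposition}

\begin{proof}
  We have \(\Phi\nabla=\EE\) and \((\Phi\circ T)\,\nabla=\Phi\,\nabla\,T=\EE\,T\). By Lemma~\ref{lem:F}, \(\FF\,T\) is a homotopy from the former to the latter. The conditions on~\(\hc\) say exactly that \(\hc\circ T\colon\Phi\simeq\Phi\circ T\) is its admissible extension. Proposition~\ref{prop:ext}\,(ii) and Corollary~\ref{cor:nat} give the claim.
\end{proof}

Propositions~\ref{prop:Phi}, \ref{prop:ass} and~\ref{prop:com} together prove Theorem~\ref{thm:main}.

\section{Concluding remarks}\label{sec:concl}

We finally compare our maps with the explicit ones. Unlike the proof above, this comparison relies on the results of~\cite{Franz:shc}.

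\begin{proposition}
  The maps \(\Phi\), \(\ha\) and~\(\hc\) coincide with the maps of the same names in \cite[Secs.~4--6]{Franz:shc}.
\end{proposition}

\begin{proof}
  In this proof the three symbols denote Franz's maps. He shows that they are a twisting cochain and two homotopies and that their compositions with the shuffle map are \(\EE\), \(\eta\epsilon\) and~\(\FF\), respectively. By uniqueness it suffices to check that \(\Phi\), \(\hc\circ T\) and~\(\ha\) are admissible. We use throughout that \(F_{kl}\) and \(E_k\), \(k\ge1\), vanish if an argument is~\(1\).

  For \(r=2\), a barred ascent consists of two adjacent entries \(a_p\otimes1\) and \(1\otimes b_{p+1}\). Each summand of \(\Phi_{(n)}(a_\bullet\otimes b_\bullet)\) vanishes if one of \(b_1,\dots,b_{n-1}\) is~\(1\), so \(\Phi\) is admissible. For each summand of \(\hc_{(n)}(a_\bullet\otimes b_\bullet)\) there is a \(q\ge0\) such that it vanishes if \(a_i=1\) for some \(i\le q\) or \(b_i=1\) for some \(i>q\). It is therefore zero if \(a_p=b_{p+1}=1\), so \(\hc\circ T\) is admissible.

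  For~\(\ha\) we use the terminology of \cite[Sec.~5]{Franz:shc}, including the partition \(\{1,\dots,\nu\}=J_a\sqcup J_b\) with \(\nu\in J_a\) that is attached to each summand. Suppose that a summand is non-zero on a word whose first ascent is at the \(p\)-th bar. The first \(p\) entries consist of one letter each, and \(c_p=1\). For \(j\in J_a\) we must have \(b_j\ne1\), and hence \(c_j=1\) if also \(j\le p\). If \(p\ge\nu\) or \(p\in J_b\), then the \(c\)-product ending in \(c_{\min(p,\nu)}\) equals~\(1\), and the summand vanishes. So \(p\in J_a\) and \(p<\nu\). The ascent is then \(2|3\), which means \(a_{p+1}=b_{p+1}=1\) and forces \(p+1\in J_b\). Thus the \(b_{p+1}\)-term directly follows the \(a_{p+1}\)-term. The \(b_p\)-term precedes it and lies in an \(a_i\)-term with \(i>p\), so \(i=p+1\). That term vanishes because \(a_{p+1}=1\), a contradiction.
\end{proof}

\begin{remark}
  The condition \(\EE_{kl}=0\) for \(k\ge2\) entered the proof of Theorem~\ref{thm:main} only through Lemma~\ref{lem:F}. Any twisting cochain~\(\EE\) satisfying~\eqref{eq:E-unit}, that is, any Hirsch algebra structure on~\(A\), therefore yields a natural~\(\Phi\) with \ref{S1}, \ref{S2} and \(\BB\Phi\,\nabla=\mu\). By Proposition~\ref{prop:ext}\,(ii) and restriction along the shuffle map, this~\(\Phi\) satisfies \ref{S3} if and only if \(\EE\,(\mu\otimes1)\simeq\EE\,(1\otimes\mu)\), and \ref{S4} if and only if \(\EE\,T\simeq\EE\).
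\end{remark}

\appendix

\section{Proof of Lemma~\ref{lem:F}}\label{sec:signs}

The defining identities of an extended hga are
\begin{equation}\label{eq:dF}
  d(F_{kl})(a_\bullet;b_\bullet)=A_{kl}+(-1)^kB_{kl}\qquad\text{for \(k,l\ge1\).}
\end{equation}
Here \(A_{1l}=E_l(a_1;b_\bullet)\) and \(B_{k1}\eqKS-E_k(b_1;a_\bullet)\), while for \(k\ge2\) and \(l\ge2\), respectively,
\begin{align*}
  A_{kl}&\eqKS a_1\,F_{k-1,l}+P_{kl}+(-1)^k\sum_{j=1}^{l}F_{k-1,j}\,E_{l-j}(a_k;b_\bullet),\\
  B_{kl}&\eqKS\sum_{i=0}^{k-1}E_i(b_1;a_\bullet)\,F_{k-i,l-1}+Q_{kl}+(-1)^l\,F_{k,l-1}\,b_l.
\end{align*}
We have omitted the arguments \((a_\bullet;b_\bullet)\) and used the abbreviations
\begin{align*}
  P_{kl}&=\sum_{i=1}^{k-1}(-1)^i\,F_{k-1,l}(a_\bullet,a_ia_{i+1},a_\bullet;b_\bullet),\\
  Q_{kl}&=\sum_{j=1}^{l-1}(-1)^j\,F_{k,l-1}(a_\bullet;b_\bullet,b_jb_{j+1},b_\bullet).
\end{align*}

The normalization conditions for~\(\FF\) are clear. We have to show
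\begin{equation}\label{eq:F-homotopy}
  d(\FF)=(\EE\,T)\cup\FF-\FF\cup\EE.
\end{equation}
This holds on the subcoalgebras \(\BB A\otimes1\) and \(1\otimes\BB A\), where \(\FF\) restricts to~\(\eta\epsilon\) and both \(\EE\) and~\(\EE\,T\) restrict to~\(t_A\). So let \(k,l\ge1\).

Composed with \((\desusp)^{\otimes n}\), the term of the bar differential that deletes the \(i\)-th bar is \((-1)^i(\desusp)^{\otimes(n-1)}\) applied after multiplying the \(i\)-th and \((i+1)\)-st factors. Hence
\[
  d(\FF)_{kl}=-d(F_{kl})+P_{kl}+(-1)^kQ_{kl}.
\]
The Koszul rule for the maps~\(\desusp\) gives, for any \(f\) and~\(g\),
\[
  (f\,T)_{ij}(a_\bullet;b_\bullet)\eqKS(-1)^{ij}f_{ji}(b_\bullet;a_\bullet),\qquad
  (f\cup g)_{kl}\eqKS\sum_{i,j}(-1)^{(k-i)j+|g|(i+j)}\,f_{ij}\;g_{k-i,l-j}.
\]
The only non-zero components of~\(\EE\) are \(\EE_{1j}=E_j\) for \(j\ge0\) and the inclusion~\(\EE_{01}\). Therefore
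\begin{align*}
  \bigl((\EE\,T)\cup\FF\bigr)_{kl}&\eqKS a_1\,\FF_{k-1,l}+(-1)^k\sum_{i=0}^{k}E_i(b_1;a_\bullet)\,\FF_{k-i,l-1},\\
  (\FF\cup\EE)_{kl}&\eqKS-(-1)^k\sum_{j=0}^{l}\FF_{k-1,j}\,E_{l-j}(a_k;b_\bullet)-(-1)^{k+l}\,\FF_{k,l-1}\,b_l.
\end{align*}
The \((k,l)\)-component of~\eqref{eq:F-homotopy} thus reads
\begin{align*}
  d(F_{kl})&\eqKS\Bigl(-a_1\,\FF_{k-1,l}+P_{kl}-(-1)^k\sum_{j=0}^{l}\FF_{k-1,j}\,E_{l-j}(a_k;b_\bullet)\Bigr)\\
  &\qquad+(-1)^k\Bigl(-\sum_{i=0}^{k}E_i(b_1;a_\bullet)\,\FF_{k-i,l-1}+Q_{kl}-(-1)^l\,\FF_{k,l-1}\,b_l\Bigr).
\end{align*}
Substitute \(\FF_{00}=1\), \(\FF_{ij}=-F_{ij}\) for \(i,j\ge1\), and zero for the other components. The first bracket becomes \(A_{kl}\) and the second \(B_{kl}\), also when \(k=1\) or \(l=1\). This is~\eqref{eq:dF}. \qed

\end{document}
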